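# THE STABILIZED WITT GROUPS WITHOUT THE FUNDAMENTAL THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Karoubi [11] showed that inverting a Bott element turns the higher Witt groups into a periodic, homotopy invariant and excisive theory, which agrees with Balmer's on regular rings. We give a proof that needs no K-group of degree above 1, and neither the fundamental theorem of hermitian K-theory nor KT-theory. The main point is that two boundary maps carry the Bott element to a unit in the Witt ring of $\mathbf Z[1/2]$. One clause of the original statement, in degree 1, is false. We give a counterexample and prove the correct form.

**1.** Every ring $A$ below is unital, contains $1/2$, and carries an antiinvolution and a central element $\varepsilon$ with $\varepsilon\bar\varepsilon=1$. Homomorphisms respect these data. Modules are finitely generated projective, forms are nondegenerate, and tensor products are taken over $\mathbf Z'=\mathbf Z[1/2]$. As in [11], ${}_\varepsilon L_n(A)$ is the hermitian K-group and ${}_\varepsilon W_n(A)$ is the cokernel of the hyperbolic map $H:K_n(A)\to{}_\varepsilon L_n(A)$. We omit $\varepsilon$ when it is clear.

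Let $C$ be the ring of infinite matrices over $\mathbf Z'$ with finitely many nonzero entries in each row and column, and let $S$ be its quotient by the finite matrices. Both are flat over $\mathbf Z'$, and their antiinvolution is transposition. Put $CA=C\otimes A$ and $S^mA=S^{\otimes m}\otimes A$. The cone $CA$ is flasque: its modules admit a duality preserving endofunctor $\tau\cong\mathrm{Id}\perp\tau$. Hence all its K-groups, hermitian K-groups and Witt groups vanish.

The groups of degree at most 1 are given by

$$K_{j-m}(A)=K_j(S^mA),\qquad L_{j-m}(A)=L_j(S^mA)\qquad (j=0,1;\ m\ge0).$$

The two values of $j$ are matched by the natural isomorphism $L_1(SA)\cong L_0(A)$. The cup-product with $L_0(B)$ is induced by tensoring with hermitian $B$-modules, and commutes with this isomorphism [10], [13].

The Bott element of [11, §1] is a generator, modulo torsion, of ${}_{-1}L_{-2}(\mathbf Z')={}_{-1}L_0(S^2)$. We denote it by $u$; any such generator will do. Since $\mathbf Z'$ is regular, $K_0(S^2)=0$. Therefore every product $x\cdot u$ with $x\in L_0(A)$ has class zero in $K_0(A\otimes S^2)$. Since $H(P)\otimes E\cong H(P\otimes E)$, it also follows that multiplication by $u$ kills the hyperbolic classes in $L_0$ and $L_1$.

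**2.** The stabilized group ${}_\varepsilon\mathcal W_n(A)$ is the direct limit of the groups ${}_{(-1)^r\varepsilon}W_{n-2r}(A)$ under multiplication by $u$. Only the terms of low degree matter, and by §1 we have, for $j=0,1$ and $m\ge 0$,

$$\mathcal W_{j-m}(A)=\varinjlim_r\,W_j(S^mA\otimes S^{2r})=\varinjlim_r\,L_j(S^mA\otimes S^{2r}).\tag{1}$$

For a homomorphism $\phi:A\to B$, the relative groups are defined as in [10, p. 262]:

$$\mathcal W_n(\phi)=\mathcal W_{n+1}(\Gamma_\phi),\qquad \Gamma_\phi=SA\times_{SB}CB.$$

The hard part of Karoubi's theorem is the computation of these groups for regular rings. In [11] it rests on the 12-term sequence, which comes from the fundamental theorem [10], and on a comparison with Hornbostel's KT-theory [8]. The later treatments of stabilized Witt theory by Schlichting [17] and Calmès et al. [6] first construct Grothendieck–Witt spectra and fibre sequences relating them to K-theory.

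Here we use Balmer's localization sequence to write down an isomorphism which undoes multiplication by $u$, up to a unit. The suspension isomorphism behind it is known (Lemma 4; compare [8] and [17, §8]). Testing it on the single element $u$, by linearity, is an idea borrowed from Atiyah's proof of Bott periodicity [1].

We write ${}_\varepsilon W^i(A)$, with an upper index, for Balmer's groups. With $*$ the duality on $K_0(A)$, we put

$$k_0(A)=\ker(1-*)/\operatorname{im}(1+*),\qquad k_0'(A)=\ker(1+*)/\operatorname{im}(1-*).$$

The map $k_0(A)\to W_1(A)$ of [11] sends a module $E\cong E^*$ to the class of an isometry of $H(E)$ which exchanges $E$ and $E^*$.

**3. THEOREM.**

**a) Homotopy invariance.** *If $\bar t=t$, then ${}_\varepsilon\mathcal W_n(A)\to{}_\varepsilon\mathcal W_n(A[t])$ is bijective for all $n$.*

**b) Exactness and excision.** *Let*

$$\begin{array}{ccc}A&\longrightarrow&A_1\\ \phi\downarrow&&\psi\downarrow\\ A_2&\longrightarrow&A'\end{array}$$

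*be cartesian, with $\psi$ onto. Then ${}_\varepsilon\mathcal W_n(\phi)\cong{}_\varepsilon\mathcal W_n(\psi)$ for all $n$, and there is a long exact sequence*

$$\cdots\to{}_\varepsilon\mathcal W_{n+1}(A')\to{}_\varepsilon\mathcal W_n(A)\to{}_\varepsilon\mathcal W_n(A_1)\oplus{}_\varepsilon\mathcal W_n(A_2)\to{}_\varepsilon\mathcal W_n(A')\to\cdots$$

**c) Periodicity.** *Multiplication by $u$ gives ${}_\varepsilon\mathcal W_n(A)\cong{}_{-\varepsilon}\mathcal W_{n-2}(A)\cong{}_\varepsilon\mathcal W_{n-4}(A)$.*

**d) Normalization.** *Suppose that $K_n(A)=0$ for all $n<0$, as is the case for regular noetherian rings. Then ${}_\varepsilon W_0(A)\to{}_\varepsilon\mathcal W_0(A)$ is bijective, ${}_\varepsilon\mathcal W_n(A)\cong{}_\varepsilon W^{-n}(A)$ for all $n$, and there is an exact sequence*

$$k_0(A)\to{}_\varepsilon W_1(A)\to{}_\varepsilon\mathcal W_1(A)\to k_0'(A)\xrightarrow{H}{}_\varepsilon L_0(A).\tag{2}$$

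In place of (2), Theorem 3 of [11] asserts that $\mathcal W_1(A)$ is the cokernel of $k_0(A)\to W_1(A)$. By (2), this cokernel always embeds in $\mathcal W_1(A)$, and it is the whole group exactly when $H$ is injective on $k_0'(A)$. That condition can fail for a regular ring (§7). All the other assertions of that theorem are contained in the statement above.

*Proof.* Part c) expresses that shifting a direct system does not change its limit. It allows us to prove a) and b) in degrees $n\le0$ only.

a) Evaluation at $t=0$ gives injectivity. By (1), an element of $\mathcal W_{-m}(A[t])$ comes from $L_0(B[t])$ for some $B=S^mA\otimes S^{2r}$. After one more multiplication by $u$, its class in $K_0$ is zero. Modulo hyperbolic modules it is then a form on a *free* module, that is, an invertible matrix

$$q=\varepsilon q^*=q_0+q_1t+\dots+q_dt^d.$$

It remains to see that $q$ is Witt equivalent to a constant matrix, which is the classical linearization argument (cf. [9]). If $d\ge2$, put $a=-\frac12q_dt^{d-1}$. Then

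$$\begin{pmatrix}1&t&a^*\\0&1&0\\0&0&1\end{pmatrix}\begin{pmatrix}q&0&0\\0&0&1\\0&\varepsilon&0\end{pmatrix}\begin{pmatrix}1&0&0\\t&1&0\\a&0&1\end{pmatrix}=\begin{pmatrix}q-q_dt^d&a&t\\a&0&1\\\varepsilon t&\varepsilon&0\end{pmatrix}$$

is Witt equivalent to $q$ and has degree less than $d$. So we may assume $q=q_0(1+\nu t)$. Here $\nu$ is nilpotent because $q$ is invertible, and $\nu^*q_0=q_0\nu$. The binomial series $\rho=(1+\nu t)^{1/2}$ is thus a polynomial, its numerical coefficients lie in $\mathbf Z'$, and $q=\rho^*q_0\rho$.

b) Milnor's patching of modules gives, for every square as in the statement, the classical exact sequence [13, pp. 68–70]

$$L_1(A_1)\oplus L_1(A_2)\to L_1(A')\to L_0(A)\to L_0(A_1)\oplus L_0(A_2)\to L_0(A').$$

Its boundary map glues two hyperbolic modules along an isometry over $A'$, so it commutes with multiplication by $u$. By flatness, the square remains cartesian after tensoring with $S^m$ on the left and $S^{2r}$ on the right. Take the limit over $r$, and splice the sequences obtained for $m=0,1,2,\dots$ by means of $L_1(SB)\cong L_0(B)$. This is the long exact sequence.

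Now apply it to the square

$$\begin{array}{ccc}\Gamma_\phi&\longrightarrow&\Gamma_\psi\\ \downarrow&&\downarrow\\ CA_2&\longrightarrow&CA'.\end{array}$$

Its right vertical map is onto, and it is cartesian because $\Gamma_\phi=SA_1\times_{SA'}CA_2$. The two cones have zero groups, so $\mathcal W_*(\Gamma_\phi)\cong\mathcal W_*(\Gamma_\psi)$.

Part d) is proved in §§5 and 6.

**4.** The groups $W^i(A)$ are those of the homotopy category $D(A)$ of bounded complexes of $A$-modules. They satisfy ${}_\varepsilon W^0={}_\varepsilon W_0$ and ${}_\varepsilon W^{i+2}\cong{}_{-\varepsilon}W^i$ [2]. If $\mathcal J\subset D(A)$ is a thick subcategory stable under duality, there is an exact sequence ([2, I], in the form [3, Theorem 2.1])

$$W^i(A)\to W^i(D(A)/\mathcal J)\xrightarrow{\ \partial\ }W^{i+1}(\mathcal J)\to W^{i+1}(A).$$

All this is natural for duality preserving exact functors, such as the tensor product with a hermitian module.

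**LEMMA.** *If $K_{-1}(A)=0$, there are isomorphisms $\partial:W^i(SA)\to W^{i+1}(A)$ for all $i$. If moreover $K_{-1}(A\otimes B)=0$, they commute with tensoring by any hermitian $B$-module.*

*Proof.* Let $e=e_{11}\in C$. Tensoring with the hermitian module $eC$ embeds $D(A)$ as a thick subcategory of $D(CA)$, and the quotient is the full triangulated subcategory of $D(SA)$ generated by the free modules. This is the standard exact sequence of a Karoubi filtration [7], [16]. Since $K_0(SA)=0$, every $SA$-module is stably free, so the quotient is all of $D(SA)$. As $W^*(CA)=0$, the boundary map is bijective. Tensoring with a hermitian $B$-module maps the sequence $D(A)\to D(CA)\to D(SA)$ to the corresponding sequence for $A\otimes B$, so it commutes with $\partial$. ∎

The lemma applies equally when the factor $S$ is written on the right. Note also that if the negative K-groups of $A$ vanish, so do those of $SA$.

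**5. THEOREM.** *If $K_n(A)=0$ for all $n<0$, then multiplication by $u$ is an isomorphism*

$${}_\varepsilon W^i(A)\longrightarrow{}_{-\varepsilon}W^i(A\otimes S^2)$$

*for every $i$.*

*Proof.* Two applications of Lemma 4 give an isomorphism

$$\beta_A:\ {}_{-\varepsilon}W^0(A\otimes S^2)\xrightarrow{\ \partial\ }{}_{-\varepsilon}W^1(A\otimes S)\xrightarrow{\ \partial\ }{}_{-\varepsilon}W^2(A)\cong{}_\varepsilon W^0(A).$$

For $A=\mathbf Z'$ and $\varepsilon=1$, it identifies ${}_{-1}L_0(S^2)={}_{-1}W_0(S^2)$ with the Witt ring of $\mathbf Z'$. This ring is $\mathbf Z\oplus\mathbf Z/2$, the summands being generated by $\langle1\rangle$ and $\langle1\rangle-\langle2\rangle$ [14, Ch. IV]. Since $u$ is a generator modulo torsion, $c=\beta_{\mathbf Z'}(u)$ is one of $\pm\langle1\rangle,\pm\langle2\rangle$. In particular $c^2=1$.

Let $E$ be a hermitian $A$-module. The functor $E\otimes-$ commutes with both boundary maps, so

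$$\beta_A(E\otimes u)=E\otimes\beta_{\mathbf Z'}(u)=E\otimes c.$$

Thus multiplication by $u$, followed by the isomorphism $\beta_A$, is multiplication by a unit. This proves the case $i=0$.

For $i>0$, Lemma 4 gives a commutative square

$$\begin{array}{ccc}W^0(S^iA)&\xrightarrow{\ \cdot u\ }&W^0(S^iA\otimes S^2)\\ \partial^i\downarrow\cong&&\partial^i\downarrow\cong\\ W^i(A)&\xrightarrow{\ \cdot u\ }&W^i(A\otimes S^2).\end{array}$$

The top arrow is bijective by the case $i=0$ for the ring $S^iA$, hence so is the bottom one. Negative $i$ follow by 4-periodicity. ∎

For $A$ as in d), all the maps of the first direct system in (1), with $j=0$, are therefore bijective. Consequently

$$\mathcal W_{-m}(A)\cong W_0(S^mA)\cong W^m(A)\qquad(m\ge0),$$

and the first isomorphism is the natural one. Together with periodicity, this proves d) except for the sequence (2).

**6.** For degree 1 we use the usual presentation of the odd Witt groups. A *formation* $(M;F,G)$ is an $\varepsilon$-hermitian module with two lagrangians. Let $U(A)$ be the Grothendieck group of formations, modulo the relations

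$$[M;F,G]+[M;G,K]=[M;F,K].$$

Define $h:K_0(A)\to U(A)$ by $h(P)=[H(P);P,P^*]$. Then ${}_\varepsilon W^{-1}(A)$ is the cokernel of $h$, compatibly with tensoring by hermitian modules ([15, §5], [18]; see also [12, §1]).

The following statement is a form of Ranicki's Rothenberg sequence.

**LEMMA.** *For every ring $A$ there is an exact sequence*

$$k_0(A)\to W_1(A)\xrightarrow{\ \theta\ }W^{-1}(A)\to k_0'(A)\xrightarrow{\ H\ }L_0(A),$$

*where the first map is that of §2, and $\theta$ commutes with tensoring by hermitian modules.*

*Proof.* The hyperbolic functor is cofinal, since $M\perp-M\cong H(M)$. It therefore has a five-term exact sequence [4, Ch. VII, §5], whose relative group is generated by triples $(F,\alpha,G)$ with $\alpha:H(F)\cong H(G)$.

This relative group is $U(A)$. Indeed, a triple gives the formation $(H(G);\alpha F,G)$. Conversely, a formation gives a triple once isotropic complements of $F$ and $G$ are chosen. Another choice changes $\alpha$ by elementary isometries, which vanish in $L_1$. The sequence thus reads

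$$0\to W_1(A)\xrightarrow{\ \theta\ }U(A)\xrightarrow{\ \delta\ }K_0(A)\xrightarrow{\ H\ }L_0(A),$$

with $\delta[M;F,G]=[F]-[G]$ and $\theta(g)=[H(P);gP,P]$ for an isometry $g$ of $H(P)$. This formula for $\theta$ is compatible with tensor products.

Since $\delta h=1-*$, dividing by the image of $h$ gives an exact sequence

$$\ker(1-*)\xrightarrow{\ \theta^{-1}h\ }W_1(A)\to W^{-1}(A)\to K_0(A)/\operatorname{im}(1-*)\xrightarrow{\ H\ }L_0(A).$$

We have $h(P^*)=[H(P);P^*,P]=-h(P)$, so the first map factors through $k_0(A)$. The kernel of $H$ is killed by $1+*$, as one sees by forgetting the form, so the fourth term may be replaced by $k_0'(A)$. Finally, if $g$ exchanges the summands of $H(E)$, then $\theta(g)=h(E^*)=h(E)$. This identifies the first map with that of §2. ∎

Now let $A$ be as in d), and consider the commutative diagram whose horizontal maps are multiplication by $u$:

$$\begin{array}{cccccc}W_1(A)&\to&W_1(A\otimes S^2)&\to&W_1(A\otimes S^4)&\to\cdots\\ \theta\downarrow&&\theta\downarrow&&\theta\downarrow&\\ W^{-1}(A)&\to&W^{-1}(A\otimes S^2)&\to&W^{-1}(A\otimes S^4)&\to\cdots\end{array}$$

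The lower maps are bijective by Theorem 5. All the vertical maps but the first are bijective by the lemma, because $K_0(A\otimes S^{2r})=0$ for $r\ge1$. In the limit, the natural map $W_1(A)\to\mathcal W_1(A)$ is identified with $\theta:W_1(A)\to W^{-1}(A)$. The lemma then gives (2), which completes the proof of Theorem 3. ∎

**7. Example.** Take $\varepsilon=-1$ and the Dedekind ring

$$A=\mathbf F_3[x,y]/(y^2-x^3+x)$$

with the trivial involution. Since $A$ is of arithmetic type, its stable symplectic group is generated by elementary matrices [5, §12]. Hence ${}_{-1}L_1(A)=0$, and the cokernel of $k_0(A)\to{}_{-1}W_1(A)$ is zero.

The elliptic curve $y^2=x^3-x$ has four points over $\mathbf F_3$, all killed by 2. Thus $K_0(A)=\mathbf Z\oplus\operatorname{Pic}(A)$ with $\operatorname{Pic}(A)\cong(\mathbf Z/2)^2$. The duality acts trivially, so $k_0'(A)=\operatorname{Pic}(A)$.

For an invertible ideal $\mathfrak a$, the hyperbolic module $H(\mathfrak a)$ is an alternating form on $\mathfrak a\oplus\mathfrak a^{-1}\cong A^2$, and is therefore isometric to $H(A)$. So $H$ vanishes on $k_0'(A)$, and (2) gives

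$${}_{-1}\mathcal W_1(A)\cong(\mathbf Z/2)^2.$$

This group is not isomorphic to the cokernel, so the correction made in Theorem 3 is necessary.

**8. Remark.** The description of $\mathcal W_1(A)$ as a cokernel is correct whenever the ring in d) has $k_0'(A)=0$, for example when $K_0(A)=\mathbf Z\cdot[A]$ is infinite cyclic. The comparison with KT-theory [11, Theorem 4] is not needed above, and we do not reprove it.
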